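# Prescribing the Symmetries of 3-dimensional TQFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invertible topological defects of a Reshetikhin–Turaev theory form a finite 2-group with an anomaly. We study which ones occur. We prove that every finite 2-group, with every anomaly, is the full invertible symmetry of a Dijkgraaf–Witten theory, up to the condensation defects of its 1-form part. In particular, every anomaly of a finite group occurs in a theory without abelian anyons. We also prove that every bosonic fusion 2-category acts on a non-degenerate braided fusion category which has no further invertible symmetries. This leads to a classification of the symmetries of modular categories whose 1-form group has odd order.

## 1 Introduction and Summary

The toric code has more symmetries than its definition suggests. Its gauge group $\mathbb Z/2$ has no non-trivial automorphisms. Nevertheless the theory has four invertible line defects, and an invertible surface defect which exchanges two of them.

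For a general modular fusion category $\mathcal C$, the invertible surface and line defects form the groups $\operatorname{Aut}^{\rm br}(\mathcal C)$ and $\operatorname{Inv}(\mathcal C)$. Together with the invertible point defects they are the homotopy groups of a space $X(\mathcal C)$ [ENO]:
$$\pi_1=\operatorname{Aut}^{\rm br}(\mathcal C),\qquad \pi_2=\operatorname{Inv}(\mathcal C),\qquad \pi_3=\mathbb C^\times .$$
Any such space has the form $X(\mathcal G,\omega)$ for a finite 2-group $\mathcal G$ and an *anomaly* $\omega\in H^4(\mathrm B\mathcal G,\mathbb C^\times)$. Every invertible symmetry of the theory factors through $X(\mathcal C)$, and its two $k$-invariants are the obstructions to gauging. Carqueville and Haake [CH] describe 2-group symmetries as functors into categories of defects, and they explain how to gauge them with orbifold data. Here we address the inverse problem: which spaces are of the form $X(\mathcal C)$?

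Two kinds of results bear on this question. First, symmetry groups have been computed for many finite gauge theories [NR, FPSV, MN], and examples with non-trivial Postnikov class are known [BBCW, FV, BCH]. Second, the method of symmetry extension produces a finite gauge theory on which a given group acts with a given anomaly [WWW, Tac, MS]. That construction uses an abelian gauge group. The resulting theory has many abelian anyons, and the prescribed symmetry is only a small part of its full symmetry.

We show that the unwanted symmetries can be removed, except for those which the prescribed symmetry generates itself. The invertible lines span a pointed subcategory $\mathcal C_{\rm pt}$, and gauging them on a surface gives *condensation defects*, described by a map $\operatorname{Pic}(\mathcal C_{\rm pt})\to\operatorname{Aut}^{\rm br}(\mathcal C)$. The surface defect of the toric code arises in this way.

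**Theorem 5.1.** Let $\mathcal G$ be a finite 2-group with 0-form group $G$ and 1-form group $A$, and let $\omega\in H^4(\mathrm B\mathcal G,\mathbb C^\times)$. There are infinitely many Dijkgraaf–Witten theories $\mathcal D=Z(\mathrm{Vec}_H^\alpha)$ with a $\mathcal G$-symmetry of anomaly $\omega$ such that
$$\operatorname{Inv}(\mathcal D)=A,\qquad \operatorname{Aut}^{\rm br}(\mathcal D)=\operatorname{Pic}(\mathcal D_{\rm pt})\rtimes G .$$

For $A=0$ this says that every pair $(G,\omega)$ is exactly the symmetry of a unitary modular category without abelian anyons.

Finite symmetries which need not be invertible are described by fusion 2-categories $\mathfrak F$. Their invertible parts again form spaces $X(\mathfrak F)$. Following [DHJ+], we call $\mathfrak F$ *bosonic* if the symmetric centre of its category of lines $\Omega\mathfrak F$ is Tannakian.

**Theorem 5.2.** For every bosonic fusion 2-category $\mathfrak F$ there are a non-degenerate braided fusion category $\mathcal D$ and a monoidal 2-functor $\mathfrak F\to\operatorname{Mod}(\mathcal D)$ which is injective on equivalence classes of objects and induces $X(\mathfrak F)\simeq X(\mathcal D)$.

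We also prove a converse (Theorem 5.3). It shows that a wide class of modular categories, whatever their origin, have only the symmetries of gauged nilpotent theories. In particular:

**Corollary 5.4.** Suppose that the 1-form group of $\mathcal G$ has odd order. Then $X(\mathcal G,\omega)$ is the symmetry of a modular category if and only if it is the Weyl space of a nilpotent gauging datum (see Definition 2.2 and Section 3.1).

The main difficulty is the anomaly. A gauge group $H$ contributes lines through $H^1(H,\mathbb C^\times)$ and surfaces through $H^2(H,\mathbb C^\times)$, so we want both groups to vanish. The usual symmetry extension, however, cancels $\omega$ by means of $H^1$. In Proposition 4.3 we cancel it without either group. The idea is to write $\omega$ as a product of two classes, and to make both divisible by a class of degree one whose square is zero.

We do not treat general fermionic fusion 2-categories, although Theorem 5.1 allows fermionic lines. Accordingly our classification is incomplete for 1-form groups of even order.

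## 2 Background and Reminders

This section fixes notation and states the results which we use from the literature. We work over $\mathbb C$, the group $\mathbb C^\times$ is discrete, and all limits and fibres are homotopical. Our general references are [EGNO] for fusion categories and [DR] for fusion 2-categories. The symbol $\dim$ denotes Frobenius–Perron dimension.

### 2.1 2-groups and Anomalies

A finite 2-group $\mathcal G$ amounts to a pointed connected space $\mathrm B\mathcal G$ whose only homotopy groups are finite groups $G=\pi_1$ and $A=\pi_2$. It is determined by the $G$-module $A$ and a Postnikov class $\beta\in H^3(G,A)$. A crossed module $H\to\Gamma$ which presents $\mathcal G$ gives a fibre sequence $\mathrm BH\to\mathrm B\Gamma\to\mathrm B\mathcal G$.

**Definition 2.1.** For $\omega\in H^4(\mathrm B\mathcal G,\mathbb C^\times)$, the *symmetry type* $X(\mathcal G,\omega)$ is the principal $\mathrm B^3\mathbb C^\times$-bundle over $\mathrm B\mathcal G$ classified by $\omega$. Maps of symmetry types are required to be the identity on $\pi_3=\mathbb C^\times$.

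We write $\tau X=\mathrm B\mathcal G$ for the 2-truncation of $X=X(\mathcal G,\omega)$. We write $X\otimes X'$ for the symmetry type over $\tau X\times\tau X'$ whose anomaly is the sum of the two anomalies.

### 2.2 Symmetries of Braided Fusion Categories

The invertible objects, 1-morphisms and 2-morphisms of a fusion 2-category $\mathfrak F$ have a classifying space $X(\mathfrak F)$, which is a symmetry type. For a braided fusion category $\mathcal B$ we put $X(\mathcal B):=X(\operatorname{Mod}(\mathcal B))$ and $\operatorname{Pic}(\mathcal B):=\pi_1X(\mathcal B)$. A *$\mathcal G$-symmetry of $\mathcal B$ with anomaly $\omega$* is a map $X(\mathcal G,\omega)\to X(\mathcal B)$.

**(A)** [ENO, Sect. 5; DN1] The group $\operatorname{Pic}(\mathcal B)$ consists of Morita classes of Azumaya algebras $R$ in $\mathcal B$. An inclusion $\mathcal B\subset\mathcal C$ induces the homomorphism $[R]\mapsto[R]$. If $\mathcal C$ is non-degenerate, then $\tau X(\mathcal C)$ classifies its 2-group of braided autoequivalences. The autoequivalence attached to $R$ compares the two $\alpha$-inductions, so it is trivial on every subcategory which centralises $R$.

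**(B)** [DN1, Thm. 4.3] The group $\operatorname{Pic}(\mathcal B)$ is the group of braided autoequivalences of $Z(\mathcal B)$ which are trivialisable on a canonical copy of $\mathcal B$. Let $\mathcal B$ be pointed with $A=\operatorname{Inv}(\mathcal B)$. Then $Z(\mathcal B)$ is pointed, its metric group $M$ has order $|A|^2$, and the two canonical copies are $A$ and $A^\perp$. Hence
$$|\operatorname{Pic}(\mathcal B)|=\big|\{g\in \mathrm O(M): g|_{A^\perp}=\mathrm{id}\}\big| .$$

### 2.3 Gauging

Let $\mathcal C$ be a non-degenerate braided fusion category and let $P$ be a finite group.

**(C)** [ENO, Thm. 7.12; DN2, Sect. 8] The space of pointed maps $\rho\colon\mathrm BP\to X(\mathcal C)$ is equivalent to the 2-groupoid of $P$-crossed braided extensions $R_\rho=\bigoplus_p\mathcal C_p$ of $\mathcal C$. Here $\mathcal C_p=\rho(p)$.

**(D)** [DGNO2, Sect. 4.4] Equivariantisation is an equivalence from the 2-groupoid of $P$-crossed braided fusion categories to that of braided fusion categories containing $\operatorname{Rep}(P)$. The result is non-degenerate if and only if the grading is faithful and the neutral component is non-degenerate.

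We write $\mathcal C/\!/_\rho P:=(R_\rho)^P$ for the gauged category, which has dimension $|P|^2\dim\mathcal C$. The inverse operation is called *ungauging* $\operatorname{Rep}(P)$. The centraliser of $\operatorname{Rep}(P)$ is $\mathcal C^P$, the subcategory of objects of trivial degree.

**(E)** [Déc1; Déc2, Sect. 3] The extension $R_\rho$ is a separable algebra in $\operatorname{Mod}(\mathcal C)$, and its fusion 2-category of bimodules is $\operatorname{Mod}(\mathcal C/\!/_\rho P)$. These bimodules are the $\operatorname{Mod}(\mathcal C)$-linear endofunctors of the 2-category of $R_\rho$-modules.

**Definition 2.2.** A *gauging datum* consists of a non-degenerate braided fusion category $\mathcal A$, finite groups $P\subset G$, a class $\omega\in H^4(G,\mathbb C^\times)$, and a map
$$\rho\colon \mathrm BP\longrightarrow X(\mathcal A)\otimes X(G,\omega)$$
which lifts the inclusion $P\subset G$. It is *nilpotent* if $\mathcal A$ and $P$ are nilpotent and $P$ is normal in $G$.

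**(F)** [DHJ+, Thm. A and Sect. 4] Every bosonic fusion 2-category arises from a gauging datum, as the 2-category of bimodules over $R_\rho=\bigoplus_p\rho(p)$ in $\operatorname{Mod}(\mathcal A)\boxtimes 2\mathrm{Vec}_G^\omega$. Its category of lines is $\mathcal A^P$.

## 3 Symmetries of Gauged Theories

In Section 3.1 we compute the symmetries of a gauged theory which preserve its Wilson lines. For Dijkgraaf–Witten theories this recovers calculations of [NR, MN]. In Section 3.2 we give a condition under which all symmetries preserve them.

### 3.1 General Case

For a space $X$, let $\mathcal W_P(X)$ be the space of pairs $(Y,\rho)$, where $Y$ is a space equivalent to $\mathrm BP$ and $\rho\colon Y\to X$ is a map. No base point or equivalence is chosen. The functor $\mathcal W_P$ preserves pullbacks. We call the component $W(\rho)\subset\mathcal W_P(X)$ of $\rho$ its *Weyl space*.

There is a fibre sequence
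$$\operatorname{Map}(\mathrm BP,X)\longrightarrow\mathcal W_P(X)\longrightarrow \mathrm B\!\operatorname{Aut}(\mathrm BP),$$
whose base has $\pi_1=\operatorname{Out}(P)$ and $\pi_2=Z(P)$. Writing $\mathcal M$ for the component of $\rho$ in the fibre, we get an exact sequence
$$0\to\pi_2\mathcal M\to\pi_2W(\rho)\to Z(P)\to\pi_1\mathcal M\to\pi_1W(\rho)\to\operatorname{Out}(P).\tag{3.1}$$
If $X$ is a symmetry type with $\pi_2X=M$, then the fibration $X\to\tau X$ gives
$$0\to H^1(P,\mathbb C^\times)\to\pi_2\mathcal M\to M^P\xrightarrow{\,d\,}H^2(P,\mathbb C^\times)\to\pi_1\mathcal M\to\pi_1\operatorname{Map}(\mathrm BP,\tau X).\tag{3.2}$$
The last group maps to $\pi_1X$ with kernel $H^1(P,M)$. The map $d$ is induced by a map into the topological abelian group $\operatorname{Map}(\mathrm BP,\mathrm B^4\mathbb C^\times)$. It is therefore invariant under the action of $\pi_1\mathcal M$ on $M^P$.

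**Proposition 3.1.** Let $\mathcal D=\mathcal C/\!/_\rho P$. There is a map of symmetry types $W(\rho)\to X(\mathcal D)$ which is bijective on $\pi_2$ and identifies $\pi_1W(\rho)$ with the stabiliser of $\operatorname{Rep}(P)$ in $\operatorname{Aut}^{\rm br}(\mathcal D)$. Under this identification, the last map in (3.1) is restriction to $\operatorname{Rep}(P)$.

*Proof.* The space $X(\mathcal C)$ is the component of the regular module in the space of $\operatorname{Mod}(\mathcal C)$-module 2-categories. Thus a pair $(Y,\rho)$ is a diagram of module 2-categories, and we take its limit.

For $Y=\mathrm BP$, an object of the limit is an object $N$ with coherent equivalences $N\boxtimes\rho(p)\simeq N$. This is the same as an $R_\rho$-module. By (E), the component of the limit in the space of module 2-categories is $X(\mathcal D)$. Functoriality of limits gives a map $W(\rho)\to X(\mathcal D)$. A scalar acting on the diagram acts on the limit by the same scalar, so this map is the identity on $\pi_3$.

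By (A) and (E), the composite with $X(\mathcal D)\to\tau X(\mathcal D)$ sends $(Y,\rho)$ to its gauged braided category. This category contains the local systems on $Y$, naturally in $(Y,\rho)$. Hence the composite lifts to the space $\mathcal P$ of non-degenerate braided fusion categories with a subcategory equivalent to $\operatorname{Rep}(P)$ whose ungauging is equivalent to $\mathcal C$. The relevant component of $\mathcal P$ is the covering of $\tau X(\mathcal D)$ given by the stabiliser of $\operatorname{Rep}(P)$. It remains to show that $\mathcal W_P(X(\mathcal C))\to\mathcal P$ is the 2-truncation, which we check on fibres.

Both spaces lie over $\mathrm B\!\operatorname{Aut}(\mathrm BP)$, the second by taking the groupoid of fibre functors of the subcategory. The two fibres in turn lie over $\tau X(\mathcal C)$, by evaluation at the base point and by ungauging, respectively. The fibres of these last maps are $\operatorname{Map}_*(\mathrm BP,X(\mathcal C))\times\mathrm B^3\mathbb C^\times$ and, by (D), the 2-groupoid of $P$-crossed braided extensions of $\mathcal C$. The map between them is the projection followed by the equivalence (C). ∎

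### 3.2 Invariance of Wilson Lines

**Lemma 3.2.** Let $\mathcal D$ be non-degenerate, with Tannakian subcategory $\operatorname{Rep}(\Lambda)$. Suppose that every non-trivial normal subgroup of $\Lambda$ is non-abelian and has order greater than $\dim(\mathcal D)/|\Lambda|^2$. Then every braided autoequivalence of $\mathcal D$ preserves $\operatorname{Rep}(\Lambda)$.

*Proof.* Let $\mathcal T$ be the image of $\operatorname{Rep}(\Lambda)$ under an autoequivalence. By (D), objects of $\mathcal D$ are $\Lambda$-graded, and the degrees occurring in $\mathcal T$ form a normal subgroup. The double braiding preserves the bidegree $(g,h)$ only if $g$ and $h$ commute. Since $\mathcal T$ is symmetric, this normal subgroup is abelian, and hence trivial. So $\mathcal T$ centralises $\operatorname{Rep}(\Lambda)$.

The subcategory generated by $\operatorname{Rep}(\Lambda)$ and $\mathcal T$ is therefore a symmetric quotient of $\operatorname{Rep}(\Lambda\times\Lambda)$. It equals $\operatorname{Rep}(\Lambda')$ for a subgroup $\Lambda'\subset\Lambda\times\Lambda$ which projects onto both factors. It lies in the centraliser of $\operatorname{Rep}(\Lambda)$, so $|\Lambda'|\le\dim(\mathcal D)/|\Lambda|$.

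The kernel of the first projection is thus a normal subgroup of the second factor of order at most $\dim(\mathcal D)/|\Lambda|^2$. It must be trivial, and so $\mathcal T=\operatorname{Rep}(\Lambda)$. ∎

## 4 Gauge Groups from 2-Groups

In this section we construct our gauge groups. A finite group $H$ is *superperfect* if $H^1(H,\mathbb C^\times)=H^2(H,\mathbb C^\times)=0$. The universal central extension of a finite perfect group is finite and superperfect. By the Lyndon–Hochschild–Serre spectral sequence, extensions of superperfect groups by superperfect groups are superperfect.

### 4.1 Ingredients

Fix $n\ge3$. Tensor products and duals of modules are taken over $\mathbb Z/n$.

**Lemma 4.1.** There are a finite perfect group $L$ and an exact sequence of finite $L$-modules, free over $\mathbb Z/n$,
$$0\longrightarrow\mathbb Z/n\xrightarrow{\,1\mapsto z\,}E\longrightarrow\bar E\longrightarrow0,\tag{4.1}$$
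with trivial action on $\mathbb Z/n$, such that:

1. the coinvariants $E_L$ vanish;
2. $xw-w=z$ for some $x\in L$ and $w\in E$;
3. the class $\xi\in H^1(L,\bar E^*)$ of (4.1) satisfies $\xi\cup\xi=0$ in $H^2(L,\bar E^*\otimes\bar E^*)$.

*Proof.* Let $E\subset(\mathbb Z/n)^{2n}$ consist of the vectors with coordinate sum zero, and let $z=(1,\dots,1)$. The vectors $e_i-e_{2n}$ for $i<2n$ form a basis of $E$ with sum $z$, so $\bar E=E/\langle z\rangle$ is free.

The alternating group $A_{2n}$ acts on $E$. It is 2-transitive, and $e_i-e_j=(e_i-e_k)-(e_j-e_k)$, so the coinvariants vanish. Let $x$ be a product of two disjoint $n$-cycles. Let $w$ have the coordinates $0,-1,\dots,-(n-1)$ along each cycle. Then $w\in E$ and $xw-w=z$.

Finally, $\xi\cup\xi$ defines an extension of $A_{2n}$ by $\bar E^*\otimes\bar E^*$, and it vanishes on this extension. Let $L$ be the last term of the derived series of the extension. Then $L$ is perfect and maps onto the perfect group $A_{2n}$. All three properties follow. ∎

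For a finite $\mathbb Z/n$-module $B$, property (1) shows that $(B\otimes E)\rtimes L$ is perfect. Let $S(B)$ be its universal central extension. The action of $\operatorname{Aut}(B)$ on $(B\otimes E)\rtimes L$, trivial on $L$, lifts uniquely to $S(B)$.

**Lemma 4.2.** The map $b\mapsto b\otimes z$ lifts to an injective $\operatorname{Aut}(B)$-equivariant homomorphism $s\colon B\to Z(S(B))$.

*Proof.* Let $s(b)$ be the commutator of lifts of $x$ and $b\otimes w$. It does not depend on the lifts, so $s$ is equivariant. By property (2), $s(b)$ lifts the central element $b\otimes z$. In particular $s$ is injective.

The commutator with $s(b)$ takes central values, so it is a homomorphism from the perfect group $S(B)$ to its centre. This homomorphism is trivial, so $s(b)$ is central. The identity $[x,uv]=[x,u]\,u[x,v]u^{-1}$ now shows that $s$ is a homomorphism. ∎

Let $\partial\colon B\to\widehat G$ be a finite crossed module in which $\widehat G$ acts on $B$ through $G=\operatorname{coker}\partial$. By Lemma 4.2, the elements $(s(b)^{-1},\partial b)$ form a normal subgroup of $S(B)\rtimes\widehat G$ which centralises $S(B)$. We set
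$$\Gamma(\partial):=\big(S(B)\rtimes\widehat G\big)\big/\{(s(b)^{-1},\partial b):b\in B\}.\tag{4.2}$$
Then $S(B)\to\Gamma(\partial)$ is a crossed module with kernel $s(\ker\partial)$ and cokernel $G$. The map $s$ gives a morphism to it from $\partial$ which is bijective on kernels and cokernels. Hence *both crossed modules present the same 2-group*.

### 4.2 Cancelling the Anomaly

A *superperfect cover* of $\mathcal G$ is a map $\mathrm B\Gamma\to\mathrm B\mathcal G$, with $\Gamma$ finite, whose fibre is $\mathrm BH$ for a superperfect group $H$. Composites of superperfect covers are again superperfect covers.

**Proposition 4.3.** For every finite 2-group $\mathcal G$, every class $\omega\in H^4(\mathrm B\mathcal G,\mathbb C^\times)$ vanishes on some superperfect cover.

*Proof.* We first reduce to ordinary groups. Embed $A$ into the coinduced $G$-module $B=\operatorname{Map}(G,A)$. Since $H^3(G,B)=0$, the Postnikov class $\beta$ is the coboundary of a class in $H^2(G,B/A)$. If $\widehat G$ is the corresponding extension, then $\partial\colon B\to B/A\subset\widehat G$ presents $\mathcal G$. Choosing $n$ with $nB=0$, we obtain a superperfect cover $\mathrm B\Gamma(\partial)\to\mathrm B\mathcal G$. After pulling back $\omega$, we may assume that $\mathcal G=G$ is a group.

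Now take $n\ge3$ divisible by $|G|$. Then $\omega$ lifts to a class in $H^4(G,\mathbb Z/n)$, which we also call $\omega$. Choose an exact sequence
$$0\to B_1\to F_1\to F_0\to\mathbb Z/n\to0$$
in which $F_0,F_1$ are finitely generated free $(\mathbb Z/n)[G]$-modules, and let $c_1\in H^2(G,B_1)$ be its class. The module $B_1$ is projective over $\mathbb Z/n$. Put $B_2=B_1^*$. By dimension shifting, the product with $c_1$ is an isomorphism $H^2(G,B_2)\cong H^4(G,\mathbb Z/n)$. Hence
$$\omega=c_1\cup c_2\qquad\text{for some }c_2\in H^2(G,B_2).$$

Let $\partial\colon B\hookrightarrow\widehat G$ be the extension of $G$ by $B=B_1\oplus B_2$ with class $c=(c_1,c_2)$. Then $\Gamma(\partial)\to G$ is surjective with superperfect kernel $S(B)$.

By (4.2), the group $\Gamma(\partial)$ maps onto the extension of $L\times G$ by $B\otimes E$ with class $c\otimes z$. Therefore the image of $c_i$ in $H^2(\Gamma(\partial),B_i\otimes E)$ is zero. Tensor (4.1) with $B_i$. The connecting map of the resulting sequence is, up to sign, the product with $\xi$ followed by evaluation. On $\Gamma(\partial)$ we thus have
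$$c_i=\xi\cup y_i\qquad\text{with }y_i\in H^1(\Gamma(\partial),B_i\otimes\bar E).$$
It follows that the pullback of $\omega$ is the image of $\xi\cup y_1\cup\xi\cup y_2$ under a map of coefficients. Up to a sign and a permutation of tensor factors, this product equals $(\xi\cup\xi)\cup y_1\cup y_2$. It vanishes by Lemma 4.1(3). ∎

### 4.3 Removing Automorphisms

To control outer automorphisms we use the classical device of encoding a graph in a wreath product.

**Lemma 4.4.** Let $\Gamma_0$ be a finite group and let $r>0$. There is a surjection of finite groups $\Gamma\to\Gamma_0$ with superperfect kernel such that every subgroup $\Lambda\subset\Gamma$ containing the kernel has the following properties:

- (a) every non-trivial normal subgroup of $\Lambda$ is non-abelian of order greater than $r$;
- (b) conjugation is an isomorphism $N_\Gamma(\Lambda)\cong\operatorname{Aut}(\Lambda)$.

*Proof.* Choose a non-abelian simple group $\Sigma$ of order greater than $r$ whose Schur multiplier and outer automorphism group are trivial. We may take $\mathrm{Sp}_{2k}(\mathbb F_2)$ for large $k$ [ATLAS]. Let $I$ be the set of cosets of a maximal subgroup of $\Sigma$. Its point stabilisers are self-normalising.

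By Frucht's theorem [Fru], $\Gamma_0$ is the automorphism group of a finite graph with non-empty vertex set $V$. Take a copy $I_v$ of $I$ for each vertex. Then $\Gamma_1=\Sigma^V\rtimes\Gamma_0$ acts faithfully on
$$\Delta=\coprod_{v\in V}I_v\ \sqcup\coprod_{\text{edges }\{u,v\}}I_u\times I_v .$$
Set $\Gamma=\Sigma^\Delta\rtimes\Gamma_1$. The kernel $\Sigma^\Delta\rtimes\Sigma^V$ of $\Gamma\to\Gamma_0$ is superperfect.

Write $\Lambda=\Sigma^\Delta\rtimes\Lambda_1$ with $\Sigma^V\subset\Lambda_1\subset\Gamma_1$. The subgroup $\Sigma^\Delta$ has trivial centraliser in $\Gamma$. Every non-trivial normal subgroup of $\Lambda$ therefore meets it, and so contains a factor $\Sigma$. This proves (a).

It also shows that $\Sigma^\Delta$ is the socle of $\Lambda$. Hence $\operatorname{Aut}(\Lambda)$ is the normaliser of $\Lambda$ in $\operatorname{Aut}(\Sigma^\Delta)=\Sigma^\Delta\rtimes\operatorname{Sym}(\Delta)$. For (b), it suffices to show that every $\sigma\in\operatorname{Sym}(\Delta)$ which normalises $\Lambda_1$ lies in $\Gamma_1$.

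Such a $\sigma$ normalises the socle $\Sigma^V$ of $\Lambda_1$. It thus permutes both the factors of $\Sigma^V$ and its orbits on $\Delta$. The edges are exactly the pairs of factors which act non-trivially on a common orbit, so $\sigma$ induces a graph automorphism. Since $\operatorname{Out}(\Sigma)=1$, we may multiply $\sigma$ by an element of $\Gamma_1$ and assume that it centralises $\Sigma^V$.

Distinct orbits have distinct kernels, so $\sigma$ now preserves each orbit. Their point stabilisers are self-normalising, so $\sigma=1$. ∎

**Corollary 4.5.** Given $\mathcal G$, $\omega$ and $r$, there is a superperfect cover $\mathrm BH\to\mathrm B\Gamma\to\mathrm B\mathcal G$ on which $\omega$ vanishes, such that (a) and (b) hold for all $\Lambda$ containing $\bar H:=\ker(\Gamma\to G)$. Moreover,
$$\bar H=H/A,\qquad Z(H)=A,\qquad \operatorname{Out}(H)=\operatorname{Out}(\bar H)=G,\qquad |H^2(\bar H,\mathbb C^\times)|=|A| .$$

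*Proof.* Compose the covers of Proposition 4.3 and Lemma 4.4. The homotopy sequence exhibits $H$ as a central extension of $\bar H$ by $A$. This extension is universal because $H$ is superperfect. By (a) and (b) we have $Z(\bar H)=1$ and $\operatorname{Aut}(\bar H)=\Gamma$. The remaining claims follow. ∎

## 5 Realisation and Classification

We now prove the results stated in the introduction. Sections 5.1 and 5.2 construct theories with prescribed symmetries, and Section 5.3 contains the converse.

### 5.1 2-Group Symmetries

**Theorem 5.1.** Let $\mathcal G$ be a finite 2-group and let $\omega\in H^4(\mathrm B\mathcal G,\mathbb C^\times)$. There are categories $\mathcal D=Z(\mathrm{Vec}^\alpha_H)$ of arbitrarily large dimension with a map of symmetry types $X(\mathcal G,\omega)\to X(\mathcal D)$ which induces
$$\operatorname{Inv}(\mathcal D)\cong A,\qquad\operatorname{Aut}^{\rm br}(\mathcal D)\cong\operatorname{Pic}(\mathcal D_{\rm pt})\rtimes G .$$
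If $A$ is cyclic and $\omega$ vanishes on $\mathrm B^2A$, for example if $A=0$, then this map is an equivalence.

*Proof.* Apply Corollary 4.5 with any $r\ge|A|^2$, and write $X=X(\mathcal G,\omega)$.

*Step 1: the symmetry.* Since $\omega$ vanishes on $\mathrm B\Gamma$, the cover lifts to a map $\lambda\colon\mathrm B\Gamma\to X$. For $u\in X$, let $Y_u\simeq\mathrm BH$ be the fibre of $\mathrm B\Gamma$ over the image of $u$ in $\mathrm B\mathcal G$. The principal bundle structure of $X$ defines a map
$$\alpha_u\colon Y_u\longrightarrow\mathrm B^3\mathbb C^\times=X(\mathrm{Vec})\qquad\text{by}\qquad u=\alpha_u(y)\cdot\lambda(y).$$
Let $\alpha\in H^3(H,\mathbb C^\times)$ be its class at the base point.

The assignment $u\mapsto(Y_u,\alpha_u)$ is a $\mathrm B^3\mathbb C^\times$-equivariant map $X\to W(\alpha)$. It lies over the classifying map $\mathrm B\mathcal G\to\mathrm B\!\operatorname{Aut}(\mathrm BH)$ of the cover, which is an equivalence because $A=Z(H)$ and $G=\operatorname{Out}(H)$. It is also an equivalence on fibres. Indeed, $H$ is superperfect, so each component of $\operatorname{Map}(\mathrm BH,\mathrm B^3\mathbb C^\times)$ is $\mathrm B^3\mathbb C^\times$. Hence $X\simeq W(\alpha)$.

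Put $\mathcal D=\mathrm{Vec}/\!/_\alpha H=Z(\mathrm{Vec}_H^\alpha)$. Proposition 3.1 gives a map $X\to X(\mathcal D)$ which identifies $A$ with $\operatorname{Inv}(\mathcal D)$, and $G$ with the stabiliser of $\operatorname{Rep}(H)$.

By Lemma 3.2, all autoequivalences of $\mathcal D$ preserve $\operatorname{Rep}(\bar H)$. Restriction to this subcategory is a retraction onto $G=\operatorname{Out}(\bar H)$. Thus $\operatorname{Aut}^{\rm br}(\mathcal D)=K\rtimes G$, where $K$ is the kernel of the restriction. It remains to identify $K$ with $\operatorname{Pic}(\mathcal B)$ for $\mathcal B:=\mathcal D_{\rm pt}$.

*Step 2: an upper bound on $K$.* Invertible objects of $\mathcal D$ have central degree, and those of trivial degree are characters of the perfect group $H$. Since $|\operatorname{Inv}(\mathcal D)|=|A|$, the forgetful functor is an equivalence $\mathcal B\simeq\mathrm{Vec}_A^\alpha$. Ungauging $\operatorname{Rep}(\bar H)$ therefore gives $Z(\mathrm{Vec}^\alpha_A)=Z(\mathcal B)$.

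Let $M$ be the metric group of $Z(\mathcal B)$. It is generated by the image $A$ of $\operatorname{Inv}(\mathcal D)$ and by the characters of the central subgroup $A\subset H$. The group $\bar H$ fixes both, so it acts trivially on $M$.

We apply Proposition 3.1 to $\mathcal D=Z(\mathcal B)/\!/\bar H$. Since $Z(\bar H)=1$, sequence (3.1) gives $\pi_2\mathcal M=A$ and $\pi_1\mathcal M=K$. Since $\bar H$ is perfect, both $H^1(\bar H,\mathbb C^\times)$ and $H^1(\bar H,M)$ vanish. So (3.2) gives an exact sequence
$$0\to A\to M\xrightarrow{\,d\,}H^2(\bar H,\mathbb C^\times)\to K\to\mathrm O(M).$$
Comparing orders shows that $d$ is surjective. Hence $K$ embeds into $\mathrm O(M)$. As $d$ is $K$-invariant, $K$ acts trivially on $M/A$, and therefore on its dual $A^\perp$. By (B) we obtain $|K|\le|\operatorname{Pic}(\mathcal B)|$.

*Step 3: a lower bound on $K$.* The subcategory $\mathcal B$ centralises $\operatorname{Rep}(\bar H)$. By (A), the map $\operatorname{Pic}(\mathcal B)\to\operatorname{Pic}(\mathcal D)$ thus lands in $K$. We claim that it is injective.

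Suppose that an Azumaya algebra $R\in\mathcal B$ is Morita trivial in $\mathcal D$, so that $R\cong U\otimes U^*$ for some $U\in\mathcal D$. Let $V$ be a simple summand of $U$. The part of $V\otimes V^*$ in trivial degree is a representation of $H$ which lies in $\mathcal B$. It is trivial because $H$ is perfect, and then it is one-dimensional because $V$ is simple. This means that $\sum_h(\dim V_h)^2=1$, so $V$ is invertible. Hence $U\in\mathcal B$, and $R$ is Morita trivial in $\mathcal B$.

Steps 2 and 3 give $K=\operatorname{Pic}(\mathcal B)$. Finally, the restriction of $\omega$ to $\mathrm B^2A$ is the quadratic form of $\mathcal B$ [ENO]. If it is trivial, then $\mathcal B=\operatorname{Rep}(\widehat A)$ and $\operatorname{Pic}(\mathcal B)=H^2(\widehat A,\mathbb C^\times)$. This group vanishes for cyclic $A$. ∎

### 5.2 Non-invertible Symmetries

**Theorem 5.2.** Let $\mathfrak F$ be a bosonic fusion 2-category, given by a gauging datum $(\mathcal A,G,P,\omega,\rho)$. There are a non-degenerate braided fusion category $\mathcal D$ and a monoidal 2-functor $J\colon\mathfrak F\to\operatorname{Mod}(\mathcal D)$ which is injective on equivalence classes of objects and induces
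$$X(\mathfrak F)\simeq X(\mathcal D)\simeq W(\rho).$$
If $\Omega\mathfrak F$ is pseudo-unitary, then $\mathcal D$ is pseudo-unitary and hence modular.

*Proof.* Apply Corollary 4.5 to $(G,\omega)$ with $r\ge\dim\mathcal A$. Here $H=\bar H$. The proof of Theorem 5.1 gives $\mathcal E=Z(\mathrm{Vec}_H^\alpha)$ with $X(\mathcal E)\simeq X(G,\omega)$. This equivalence extends linearly to a monoidal 2-functor $2\mathrm{Vec}_G^\omega\to\operatorname{Mod}(\mathcal E)$, $g\mapsto\mathcal E_g$. With $\mathcal C=\mathcal A\boxtimes\mathcal E$ we obtain
$$J_0\colon\ \mathfrak F_0:=\operatorname{Mod}(\mathcal A)\boxtimes2\mathrm{Vec}_G^\omega\longrightarrow\operatorname{Mod}(\mathcal C).$$
Put $\mathcal D=\mathcal C/\!/_\rho P$. By (E) and (F), passing to $R_\rho$-bimodules gives $J$.

Graded extension and equivariantisation multiply the global and the Frobenius–Perron dimension by the same factor. This proves the claim on pseudo-unitarity.

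*Step 1: the symmetries of $\mathcal C$.* The category $\mathcal C$ is the gauging of $\mathcal A$ by the trivial $H$-action, twisted by $\alpha$. By Lemma 3.2, its autoequivalences preserve $\operatorname{Rep}(H)$. Since $H$ is superperfect, Proposition 3.1 together with (3.1) and (3.2) gives
$$|\operatorname{Aut}^{\rm br}(\mathcal C)|\le|\operatorname{Aut}^{\rm br}(\mathcal A)|\cdot|\operatorname{Out}(H)| .$$
So the subgroup $\operatorname{Aut}^{\rm br}(\mathcal A)\times G$ is the whole group. In other words, every invertible object of $\operatorname{Mod}(\mathcal C)$ lies in the image of $J_0$.

*Step 2: the symmetries of $\mathcal D$.* The equivariantisation of $\operatorname{Rep}(H)\subset\mathcal C$ is a Tannakian subcategory $\operatorname{Rep}(\Lambda)\subset\mathcal D$. Here $\Lambda$ is an extension of $P$ by $H$ with outer action $P\subset G=\operatorname{Out}(H)$. As $Z(H)=1$, the group $\Lambda$ is the preimage of $P$ in $\Gamma=\operatorname{Aut}(H)$.

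We have $\dim(\mathcal D)/|\Lambda|^2=\dim\mathcal A$. By property (a) and Lemma 3.2, all autoequivalences of $\mathcal D$ preserve $\operatorname{Rep}(\Lambda)$. By property (b), $H$ is characteristic in $\Lambda$, so they also preserve $\operatorname{Rep}(P)$. Proposition 3.1 and Step 1 now give $X(\mathcal D)\simeq W(\rho)$.

*Step 3: comparison with $\mathfrak F$.* Write $(-)^\simeq$ for the maximal sub-2-groupoid. We claim that $J_0^\simeq$ is an inclusion of connected components.

Objects decompose uniquely into simple ones, and equivalences permute the summands. So it suffices to consider the simple objects $\mathcal N\boxtimes g$. Their images $\mathcal N\boxtimes\mathcal E_g$ are simple. They are pairwise inequivalent, as one sees by restricting to $\mathcal A$ and to $\mathcal E$. Finally,
$$\operatorname{End}_{\mathcal C}(\mathcal N\boxtimes\mathcal E_g)\simeq\operatorname{End}_{\mathcal A}(\mathcal N)\boxtimes\mathcal E$$
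has the same invertible objects as $\operatorname{End}_{\mathcal A}(\mathcal N)$, because $\operatorname{Inv}(\mathcal E)=0$. This proves the claim.

An $R_\rho$-bimodule structure is a homotopy fixed point structure for the action of $P\times P$ by left and right multiplication. Hence $J^\simeq$ is also an inclusion of components. Its image consists of the bimodules whose underlying objects lie in the image of $J_0$.

By Step 2, every invertible object of $\operatorname{Mod}(\mathcal D)$ comes from a loop in $W(\rho)$. Such a loop consists of some $\theta\in\operatorname{Aut}(P)$, an invertible object $U\in\operatorname{Mod}(\mathcal C)$, and coherent equivalences $\rho(\theta p)\boxtimes U\simeq U\boxtimes\rho(p)$. The associated bimodule has underlying object $U\boxtimes R_\rho$. This is a sum of invertible objects, so it lies in the image of $J_0$ by Step 1.

Thus any invertible object of $\operatorname{Mod}(\mathcal D)$ and its inverse have the form $J(N)$ and $J(N')$. Since $J$ is injective on equivalence classes, $N$ and $N'$ are mutually inverse. We conclude that $X(\mathfrak F)\simeq X(\mathcal D)$. ∎

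### 5.3 Classification

Nilpotent fusion categories are closed under Deligne products, subcategories, quotients and graded extensions [GN]. In a braided category, the subcategory generated by two fusion subcategories is a quotient of their Deligne product. So every braided fusion category $\mathcal D$ has a largest nilpotent fusion subcategory $\mathcal D_{\rm nil}$.

**Theorem 5.3.** Let $\mathcal D$ be a non-degenerate braided fusion category such that the symmetric centre of $\mathcal D_{\rm nil}$ is Tannakian. Then $X(\mathcal D)$ is the Weyl space of a nilpotent gauging datum. Conversely, every such Weyl space is the symmetry type of a unitary, weakly group-theoretical modular category.

*Proof.* For the converse, the category constructed in Theorem 5.2 is a gauging of $\mathcal A\boxtimes Z(\mathrm{Vec}_H^\alpha)$. It is weakly group-theoretical when $\mathcal A$ is nilpotent, and then it is unitary by [GHR].

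Now let $\operatorname{Rep}(P)$ be the symmetric centre of $\mathcal D_{\rm nil}$. The group $P$ is nilpotent. Ungauging gives $\mathcal D=\mathcal C/\!/_\rho P$ and $\mathcal D_{\rm nil}=\mathcal A^P$, where $\mathcal A\subset\mathcal C$ is nilpotent and non-degenerate. By Müger's theorem [DGNO2, Thm. 3.13] we have $\mathcal C=\mathcal A\boxtimes\mathcal E$, where $\mathcal E$ is the centraliser of $\mathcal A$.

Every autoequivalence of $\mathcal D$ preserves $\mathcal D_{\rm nil}$ and $\operatorname{Rep}(P)$. Hence $X(\mathcal D)\simeq W(\rho)$, and all autoequivalences of $\mathcal C$ which occur in loops of $W(\rho)$ preserve $\mathcal A$. We may therefore compute $W(\rho)$ in the covering
$$X:=X(\mathcal A)\otimes X(\mathcal E)$$
of $X(\mathcal C)$, which corresponds to the stabiliser of $\mathcal A$. Put $T=\tau X(\mathcal E)$, and let $\bar\rho\colon\mathrm BP\to T$ be the projection of $\rho$.

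We claim that $\pi_2W(\bar\rho)=0$. An element of this group consists of some $z\in Z(P)$ and an isomorphism $\mathrm{id}_{\mathcal E}\cong\bar\rho(z)$ which is invariant under conjugation by $P$. Write the twisted sector as $\mathcal C_z=\mathcal A_z\boxtimes\mathcal E_z$. By (A), the isomorphism amounts to a $P$-invariant class of module equivalences $\mathcal E\simeq\mathcal E_z$. Let $U\in\mathcal E_z$ be the image of the unit.

Then $\mathcal L=\mathcal A_z\boxtimes U$ is a $P$-stable invertible $\mathcal A$-module subcategory of $R_\rho$. Its tensor powers span a graded extension of $\mathcal A$ in which every component is $P$-stable. The equivariantisation is a graded extension of $\mathcal D_{\rm nil}$ inside $\mathcal D$, and so it is nilpotent. Maximality of $\mathcal D_{\rm nil}$ forces $\mathcal L=\mathcal A$. This means that $z=1$ and $U$ is the unit, which proves the claim.

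It follows that $W(\bar\rho)$ is the classifying space of a finite group. The tautological $\mathrm BP$-bundle over it therefore has total space $\mathrm BG$, where $G$ is finite and contains $P$ as a normal subgroup, and $W(\bar\rho)=\mathrm B(G/P)$. Evaluation gives a map $\mathrm BG\to T$ which extends $\bar\rho$. Let $\omega$ be the pullback of the anomaly of $\mathcal E$. Then
$$X':=X(\mathcal A)\otimes X(G,\omega)=X\times_T\mathrm BG ,$$
and $\rho$ lifts to a nilpotent gauging datum $\rho'\colon\mathrm BP\to X'$.

The Weyl space of the inclusion $\mathrm BP\to\mathrm BG$ is $\mathrm B(G/P)$, since $P$ is normal. By construction it maps to $W(\bar\rho)$ by an equivalence. As $\mathcal W_P$ preserves pullbacks, we get $W(\rho')\simeq W(\rho)\simeq X(\mathcal D)$. ∎

**Corollary 5.4.** For a symmetry type $X$ with $\pi_2X$ of odd order, the following are equivalent:

1. $X\simeq X(\mathcal D)$ for a non-degenerate braided fusion category $\mathcal D$.
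2. $X\simeq X(\mathcal D)$ for a unitary, weakly group-theoretical modular category $\mathcal D$.
3. $X\simeq X(\mathfrak F)$ for a bosonic fusion 2-category $\mathfrak F$.
4. $X$ is the Weyl space of a nilpotent gauging datum.

*Proof.* A nilpotent braided fusion category is a Deligne product of categories of prime power dimension [DGNO1, Thm. 1.1]. A non-trivial factor of $p$-power dimension contains an invertible object of order $p$, because the last non-trivial term of its adjoint series is pointed. So if $|\operatorname{Inv}(\mathcal D)|$ is odd, then $\mathcal D_{\rm nil}$ has odd dimension and its symmetric centre is Tannakian.

Theorem 5.3 now gives (1) ⇒ (4) ⇒ (2). Taking $\mathfrak F=\operatorname{Mod}(\mathcal D)$ gives (2) ⇒ (3), and Theorem 5.2 gives (3) ⇒ (1). ∎

### 5.4 The TQFT Perspective

If $\mathcal D$ is a pseudo-unitary modular category, then every $\mathcal D$-module category has a module trace [Sch]. The 3-category of defects used in [CH] is then the delooping of $\operatorname{Mod}(\mathcal D)$, and a $\mathcal G$-symmetry in the sense of [CH] is a map $\mathrm B\mathcal G\to X(\mathcal D)$. Taking $\omega=0$ in Theorem 5.1, we find that every finite 2-group acts faithfully in this sense on a Dijkgraaf–Witten theory. The 2-group and its condensation defects account for all invertible defects of that theory.

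Taking $A=0$ instead, we find a theory whose full invertible symmetry is $G$, and in which a subgroup $P\subset G$ can be gauged precisely if $\omega|_P=0$. This theory has no abelian anyons, so the obstruction cannot be changed by a choice of symmetry fractionalisation.
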